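\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\link}{\operatorname{link}}
\newcommand{\st}{\operatorname{star}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\GG}{\Gamma\mathcal{G}}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A short proof of the relative hyperbolicity criterion for graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Genevois used the geometry of quasi-median graphs to decide which graph products of finitely generated groups are relatively hyperbolic. We prove his theorem by replacing this geometry with a count: the usual algorithm which reduces a word from left to right already gives a linear relative isoperimetric inequality. The count relies only on the normal form. We also correct the statement of the theorem in one degenerate situation.
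\end{abstract}

\tableofcontents

\section{Introduction}

Graph products go back to Green's thesis \cite{Gre90}. From a finite simplicial graph $\Gamma$ and a family $\mathcal{G}=\{G_v \mid v\in V(\Gamma)\}$ of non-trivial groups, one obtains the group $\GG$ by forming the free product of the $G_v$ and making $G_u$ and $G_v$ commute whenever $u$ and $v$ are adjacent. Meier \cite{Mei96} found out when $\GG$ is hyperbolic. Relative hyperbolicity was first understood for Coxeter groups, through the work of Caprace \cite{Cap09} and of Behrstock, Hagen and Sisto \cite{BHS17}. Arbitrary graph products were then treated by Genevois \cite[Theorems 1.3 and 8.35]{Gen17}, whose theorem is the subject of this article.

Its statement uses the following vocabulary from \cite{Gen17}. All our subgraphs are induced, and we identify them with their sets of vertices. For $A\subset\Gamma$, write $\gen{A}$ for the subgroup generated by the $G_v$ with $v \in A$. Call $A$ \emph{narrow} if it is complete (possibly empty) and carries only finite groups, and \emph{vast} otherwise. Let $\link(A)$ be the set of vertices adjacent to every vertex of $A$, and put $\st(A)=A\cup\link(A)$. When $B\subset\link(A)$, the union $A\cup B$ is the \emph{join} $A\ast B$. It is a \emph{large join} if $A$ and $B$ are both vast. Finally, put
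$$\cp(A)=A\cup\{v\in\Gamma \mid \link(v)\cap A \text{ is vast}\}.$$

\begin{definition}\label{def:J}
Start from the set $\J^0$ of large joins of $\Gamma$. Given $\J^n$, consider the equivalence relation on $\J^n$ generated by having vast intersection, and let $\J^{n+1}$ consist of the subgraphs $\cp(\Xi)$, where $\Xi$ is the union of an equivalence class. The sequence stabilises at some $\J^\infty$ (see Lemma \ref{lem:J}). We get $\J(\Gamma)$ from $\J^\infty$ by adding $\cp(\{v\})$ for each vertex $v$ which lies in no member of $\J^\infty$.
\end{definition}

\noindent
A group is \emph{relatively hyperbolic} if it is hyperbolic relative to finitely many proper subgroups.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a finite simplicial graph with at least two vertices, labelled by a family $\mathcal{G}$ of non-trivial finitely generated groups.
\begin{itemize}
\item[(i)] $\GG$ is hyperbolic relative to $\{\gen{\Lambda} \mid \Lambda\in\J(\Gamma)\}$.
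\item[(ii)] Unless $\Gamma$ is complete with exactly one infinite vertex-group, $\GG$ is relatively hyperbolic if and only if $\J(\Gamma)\neq\{\Gamma\}$.
\end{itemize}
\end{thm}

\paragraph{A correction.} In \cite[Definition 8.34]{Gen17}, the subgraph added at the last step is $\{v\}$ instead of $\cp(\{v\})$. This makes a difference only if one of these vertices $v$ has an infinite group and a neighbour. The statement printed in \cite{Gen17} is then false, since an infinite peripheral subgroup cannot be centralised by an element outside it. The case excluded from (ii) is of this kind, and no criterion in terms of $\J(\Gamma)$ can cover it: $\mathbb{Z}\times\mathbb{Z}/2\mathbb{Z}$ is hyperbolic, whereas $\mathbb{Z}^2\times\mathbb{Z}/2\mathbb{Z}$ is not relatively hyperbolic. If there is no such vertex $v$, Theorem \ref{thm:main} gives exactly the conclusions of \cite[Theorem 8.35]{Gen17}.

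\paragraph{Earlier proofs.} The difficulty lies in (i). The proof in \cite{Gen17}, the only one we know in this generality, first develops the theory of hyperplanes, projections and flat rectangles in quasi-median graphs. It then extends the word metrics of the vertex-groups to such a graph and cones off the peripheral cosets. Two separate arguments show that the result is hyperbolic, through a criterion of Bowditch, and that it is fine.

Special cases have other proofs. For right-angled Coxeter groups, one can use isolated subspaces of the Davis complex \cite{Cap09}, cone-offs of cube complexes \cite{Gen16}, or hierarchical hyperbolicity \cite{Rus22}. Meier's theorem was reproved by Berlyne and Russell \cite{BR22}, and by Holt and Rees \cite{HR12}. The latter proof is the closest to ours in spirit, because it works with the normal form. It concerns ordinary hyperbolicity, and it concludes with Papasoglu's theorem on thin bigons \cite{Pap95}.

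\paragraph{Our argument.} We check Osin's isoperimetric definition of relative hyperbolicity directly. Take a word representing the identity, cut into $n$ blocks which each lie in a peripheral or a finite subgroup. Reduce it from left to right, merging neighbouring blocks whenever possible. What happens inside a block is free, so the point is to count how often a syllable passes from one block to the next. The syllables passing between two blocks which cannot be merged belong to a finite subgroup, and each of them shortens the word on the left. So only boundedly many can pass before the support of one of the two blocks changes, and supports change only $O(n)$ times in all.

This single count replaces both hyperbolicity and fineness, and needs no auxiliary space. It also gives an explicit constant, and does not require the vertex-groups to be finitely generated.

Estimating Dehn functions of graph products by reducing words is a classical idea; see \cite{Coh95}, where the bounds are at least quadratic. The linear count was suggested to us by a theorem of Fox and Pach \cite{FP10}, which implies that a family of chords in a disc has linearly many crossings if its crossing graph omits a fixed complete bipartite graph. That theorem is not used below. For the ``only if'' part of (ii), we keep the short argument of \cite{Gen17}.

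\paragraph{Organization of the article.} Section \ref{section:prelim} states the results we quote. Section \ref{section:linear} proves the isoperimetric inequality, and Section \ref{section:which} deduces Theorem \ref{thm:main}.

\section{Words and relative presentations}\label{section:prelim}

\paragraph{The normal form.} A \emph{syllable} is a non-trivial element of a vertex-group, and a \emph{word} is a finite sequence of syllables. The \emph{support} $\supp(w)$ of a word $w$ is the set of vertices whose groups contribute a syllable to $w$. For $g\in\GG$, let $|g|$ be the least length of a word representing $g$. Words of this least length are \emph{reduced}.

\begin{thm}[{\cite[Theorem 3.9]{Gre90}; see also \cite{HW99}}]\label{thm:green}
A word fails to be reduced if and only if it has a subword $sxt$, where $s,t$ are syllables from the same group $G_v$ and $x$ is a possibly empty word with support in $\link(v)$. Two reduced words representing the same element differ by exchanges of consecutive syllables from adjacent vertex-groups.
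\end{thm}

\noindent
In particular, $\gen{A}\cap\gen{B}=\gen{A\cap B}$, and $\gen{A}$ is finite exactly when $A$ is narrow.

\paragraph{Relative hyperbolicity.} Let $G$ be a group generated by subgroups $H_1,\ldots,H_r$ together with a finite set $X$, so that $G$ is a quotient of
$$F=F(X)\ast H_1\ast\cdots\ast H_r,$$
where $F(X)$ is the free group on $X$. The \emph{letters} of $F$ are the elements of $X^{\pm1}$ and those of the free factors $H_i$.

\begin{definition}[{\cite[Definition 1.6]{Osi06}}]\label{def:RH}
The group $G$ is \emph{hyperbolic relative to} $\{H_1,\ldots,H_r\}$ if, for some such $X$, there are a finite set $R\subset\ker(F\to G)$ and a constant $K$ with the following property: any product of $n$ letters lying in this kernel is a product of at most $Kn$ conjugates of elements of $R^{\pm1}$.
\end{definition}

\noindent
For finitely generated groups, this agrees with Bowditch's definition, which is the one used in \cite{Gen17}; see \cite[Theorem 1.5]{Osi06}. Once $R$ is fixed, we say that passing from $U\in F$ to $V\in F$ \emph{costs at most $c$} if $UV^{-1}$ is a product of at most $c$ conjugates of elements of $R^{\pm1}$. Costs are symmetric and subadditive, and they are unchanged when the replacement is made inside a longer product.

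\medskip\noindent
The conjugates of the $H_i$ are the \emph{peripheral subgroups}. In Section \ref{section:which} only, we use two standard facts about them, for $G$ finitely generated.
\begin{itemize}
\item[(P1)] Distinct peripheral subgroups have finite intersection. If $P$ is peripheral and $g\notin P$, then $P\cap gPg^{-1}$ is finite \cite[Theorem 1.4]{Osi06}.
\item[(P2)] An infinite subgroup which lies in no peripheral subgroup contains a loxodromic element \cite[Lemma 2.9]{BB17}. Such an element has infinite order, and its non-trivial powers have virtually cyclic centralisers (\cite{Tuk94}; see \cite[Theorem 1.14]{Osi06} and the comment after it).
\end{itemize}

\section{A linear isoperimetric inequality}\label{section:linear}

\noindent
This section contains the main argument. The vertex-groups are now arbitrary non-trivial groups. As in \cite[Definition 8.36]{Gen17}, a set $\D$ of subgraphs of $\Gamma$ is a \emph{join decomposition} if
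\begin{itemize}
\item[(J1)] each large join lies in a member of $\D$;
\item[(J2)] distinct members of $\D$ have narrow intersection;
\item[(J3)] $\cp(\Lambda)=\Lambda$ for each $\Lambda\in\D$;
\item[(J4)] each vertex lies in a member of $\D$.
\end{itemize}

\begin{prop}\label{prop:linear}
If $\D$ is a join decomposition of $\Gamma$, then $\GG$ is hyperbolic relative to $\{\gen{\Lambda}\mid\Lambda\in\D\}$. In Definition \ref{def:RH}, one can take $K=12(N+1)^2$, where $N$ is the number of vertices of $\Gamma$.
\end{prop}

\noindent
Fix $\D$, and call a subgraph \emph{tame} if it is narrow or lies in a member of $\D$. Subgraphs of tame subgraphs are tame. Two lemmas precede the proof of the proposition. The first one is a statement about $\Gamma$.

\begin{lemma}\label{lem:tame}
Let $A$ and $B$ be tame subgraphs.
\begin{itemize}
\item[(a)] For every $v\in\st(A)$, the subgraph $A\cup\{v\}$ is tame.
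\item[(b)] If $A\cup B$ is not tame, then $\st(A)\cap\st(B)$ is narrow.
\end{itemize}
\end{lemma}

\begin{proof}
A join of two narrow subgraphs is narrow. Also, by (J3),
\begin{equation}\label{eq:star}
\text{if $E$ is vast and $E\subset\Lambda\in\D$, then $\st(E)\subset\Lambda$.}
\end{equation}

\noindent
(a) If $A$ is vast, apply \eqref{eq:star} to $A$. If $A$ is narrow and $G_v$ is finite, then $A\cup\{v\}$ is narrow. If $A$ is narrow and $G_v$ is infinite, then $A\cup\{v\}\subset\st(v)$, which is tame by (J4) and \eqref{eq:star}.

\medskip\noindent
(b) Assume that $C=\st(A)\cap\st(B)$ is vast. We show that $A\cup B$ is tame. Note that a vast subgraph $E$ of $\st(A)$ is the join $(E\cap A)\ast(E\setminus A)$, so $E\setminus A$ is still vast if $A$ is narrow. The same goes for $B$. Up to symmetry, there are three cases.
\begin{itemize}
\item $A$ and $B$ are vast, lying in $\Lambda,\Lambda'\in\D$ respectively. Then $C\subset\Lambda\cap\Lambda'$ by \eqref{eq:star}, so $\Lambda=\Lambda'$ by (J2).
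\item $A$ is vast, lying in $\Lambda\in\D$, and $B$ is narrow. Then $C\setminus B$ is vast, and it lies in $\Lambda$ by \eqref{eq:star}. Hence $B\subset\link(C\setminus B)\subset\Lambda$, by \eqref{eq:star} again.
\item $A$ and $B$ are narrow. Then $C\setminus(A\cup B)$ is a vast subgraph of $\link(A\cup B)$. So $A\cup B$ is narrow or lies in a large join, and in the latter case (J1) applies. \qedhere
\end{itemize}
\end{proof}

\noindent
Next, we choose the relative presentation. Let $X$ be the union of the subgroups $\gen{A}$ with $A$ narrow. This is a finite symmetric set. Let $F$ be the free product of $F(X)$ and of the groups $\gen{\Lambda}$, $\Lambda\in\D$. It maps onto $\GG$ by (J4). Only finitely many letters represent elements of $X$. We let $R$ be the finite set of products of at most three such letters which are trivial in $\GG$.

Suppose that $g\in\gen{A}$ for some tame $A$. If $g\in X$, let $[g]$ be the corresponding generator of $F(X)$. If $g\notin X$, then $g$ lies in exactly one $\gen{\Lambda}$ with $\Lambda\in\D$, because $\gen{\Lambda}\cap\gen{\Lambda'}\subset X$ for $\Lambda\neq\Lambda'$ by (J2). So a unique letter represents $g$, and we call it $[g]$. In both cases, passing from any letter representing $g$ to $[g]$ costs at most $1$.

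\begin{lemma}\label{lem:three}
If $A$ is tame and $g,h\in\gen{A}$, then passing from $[g][h]$ to $[gh]$ costs at most $3$.
\end{lemma}

\begin{proof}
If $A$ is narrow, then $[g][h][gh]^{-1}\in R$. Otherwise $A\subset\Lambda$ for some $\Lambda\in\D$. Replace $[g]$ and $[h]$ with letters of the free factor $\gen{\Lambda}$, multiply them there at no cost, and replace the result with $[gh]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:linear}.]
A \emph{cut word} is a word representing $1$ in $\GG$ which is divided by \emph{bars} into \emph{blocks},
$$w_1\mid w_2\mid\cdots\mid w_k,$$
each block having tame support. Blocks may be empty and need not be reduced. The \emph{value} of the cut word is $[w_1]\cdots[w_k]\in F$. At a cost of at most $n$, any product of $n\geq1$ letters which is trivial in $\GG$ becomes the value of a cut word with $n$ blocks. Starting from this cut word, we apply the following moves for as long as possible.

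\begin{description}
\item[Merge.] If the supports of two consecutive blocks have tame union, erase the bar between them.
\item[Slide.] Suppose that no merge is possible and that the word $w_1\cdots w_k$ is not empty. As it represents $1$, it is not reduced. By Theorem \ref{thm:green}, its shortest non-reduced prefix has the form $ysxt$, with $s,t$ syllables from the same $G_v$ and $\supp(x)\subset\link(v)$. Move $s$ to the right, across $x$ and any bars on the way, until it stands next to $t$ in the block of $t$. Replace these two syllables with their product, or delete them if $st=1$.
\end{description}

\noindent
A completed slide enlarges the support of no block, so both moves produce cut words. Each move lowers the total number of bars and syllables. Hence the process stops, and it can only stop at a single empty block.

Call each passage of $s$ across a bar a \emph{crossing}. The \emph{type} of a bar in a cut word is the pair $(A,B)$ of supports of the blocks on its left and on its right. If a slide crosses this bar, then each of these two blocks contains $s$, contains $t$, or is a subword of $x$. Therefore
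\begin{equation}\label{eq:cross}
v\in\st(A)\cap\st(B),
\end{equation}
where the type is read just before the slide.

\begin{claim}\label{claim:count}
The whole process involves at most $N(2N+3)n$ crossings.
\end{claim}

\noindent
Consider the sequence of cut words produced by the moves, and divide the lifetime of each bar into \emph{periods}: maximal intervals during which its type is constant. A crossing is assigned to the period in which its slide starts.

\medskip\noindent
\emph{There are at most $(2N+3)n$ periods.} The positive integer
$$\kappa=\sum_{i=1}^k\bigl(1+\#\supp(w_i)\bigr)$$
is initially at most $(N+1)n$. A merge lowers $\kappa$, and it changes the types of at most two surviving bars. A slide lowers $\kappa$ by at least the number of blocks whose support it changes, and each such block touches at most two bars. So there are at most $2(N+1)n$ changes of type, to be added to the $n-1$ initial periods.

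\medskip\noindent
\emph{Each period has at most $N$ crossings.} Fix a bar and one of its periods, of type $(A,B)$, with $m\geq1$ crossings. Merges have priority over slides, so $A\cup B$ is not tame. By Lemma \ref{lem:tame}(b), $C=\st(A)\cap\st(B)$ is narrow.

Let $p\in\GG$ be the element represented by the entire word to the left of the bar. A move which does not cross this bar leaves $p$ unchanged. When a slide does cross it, the word on the left is $ysx'$ for some prefix $x'$ of $x$. This word is reduced, being a proper prefix of $ysxt$, and the slide replaces it with the shorter word $yx'$. Thus $p$ becomes $ps^{-1}$, where $|ps^{-1}|<|p|$, and $s\in\gen{C}$ by \eqref{eq:cross}. So the $m$ crossings turn the initial value $p_0$ of $p$ into $p_0c$, with $c\in\gen{C}$ and $|p_0c|\leq|p_0|-m$. Since $C$ is complete, we have $|c|\leq\#C$, and so
$$m\leq|p_0|-|p_0c|\leq|c|\leq N.$$
This proves Claim \ref{claim:count}.

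\medskip\noindent
It remains to add up the costs. By Lemma \ref{lem:three}, a merge costs at most $3$. During a slide, moving $s$ within a block or multiplying it with $t$ does not alter the element represented by that block, so it is free. A crossing replaces $ws\mid w'$ with $w\mid sw'$. If the bar has type $(A,B)$, then the supports of $ws$ and $sw'$ lie in $A\cup\{v\}$ and $B\cup\{v\}$ respectively, which are tame by \eqref{eq:cross} and Lemma \ref{lem:tame}(a). By Lemma \ref{lem:three}, the passage
$$[ws][w']\ \longrightarrow\ [w][s][w']\ \longrightarrow\ [w][sw']$$
costs at most $6$. The final value is $[1]$, which belongs to $R$. Altogether, passing from our product of $n$ letters to the identity of $F$ costs at most
$$n+3(n-1)+6N(2N+3)n+1\leq12(N+1)^2n,$$
as required.
\end{proof}

\section{Which graph products are relatively hyperbolic?}\label{section:which}

\noindent
We now derive Theorem \ref{thm:main} from Proposition \ref{prop:linear}. The first lemma shows that the proposition applies to $\J(\Gamma)$. The second one, whose proof follows that of \cite[Theorem 8.35]{Gen17}, shows that the members of $\J^\infty$ cannot be broken up.

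\begin{lemma}\label{lem:J}
The sequence $(\J^n)$ stabilises, and $\J(\Gamma)$ is a join decomposition. The members of $\J^\infty$ are vast. Each other member of $\J(\Gamma)$ is a single vertex, or is complete with exactly one infinite vertex-group.
\end{lemma}

\begin{proof}
The cardinality of $\J^n$ does not increase. Once it is constant, all equivalence classes are singletons, and each step just replaces every $\Lambda$ with $\cp(\Lambda)\supset\Lambda$. As $\Gamma$ is finite, the sequence stabilises, and $\J^\infty$ satisfies (J2) and (J3). Each member of $\J^n$ lies in a member of $\J^{n+1}$, which gives (J1). Each member of $\J^\infty$ contains a large join, so it is vast.

Now let $v$ be a vertex lying in no member of $\J^\infty$. If $G_v$ is finite, then $\cp(\{v\})=\{v\}$ is narrow, so adding it preserves (J2) and (J3). If $G_v$ is infinite, then $\cp(\{v\})=\st(v)$, and $\link(v)$ is narrow because $v$ lies in no large join. Hence $\st(v)$ is complete, and its vast subgraphs are those containing $v$. This gives (J3) for $\st(v)$. It also gives (J2), because $v$ lies in no other member of $\J(\Gamma)$: indeed, for any other added subgraph $\cp(\{u\})$, we have just seen that $\cp(\{u\})\setminus\{u\}$ is narrow. Finally, (J4) holds by construction.
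\end{proof}

\begin{lemma}\label{lem:minimal}
Suppose that $\GG$ is finitely generated and hyperbolic relative to some finite collection of subgroups. For every $n\geq0$ and every $\Lambda\in\J^n$, the subgroup $\gen{\Lambda}$ lies in a peripheral subgroup.
\end{lemma}

\begin{proof}
If $n=0$, then $\gen{\Lambda}=L_1\times L_2$ with $L_1$ and $L_2$ infinite. Let $g\in L_1\times L_2$ have infinite order. If both coordinates of $g$ have infinite order, then its centraliser contains $\mathbb{Z}^2$. Otherwise, a non-trivial power of $g$ lies in one factor, say $L_1$, and the centraliser of this power contains $\mathbb{Z}\times L_2$. So $g$ is not loxodromic, and (P2) gives the conclusion.

Assume the statement for $n$, and let $\Xi$ be the union of an equivalence class of $\J^n$. By (P1), two members of $\J^n$ with vast intersection generate subgroups of the same peripheral subgroup. So $\gen{\Xi}$ lies in a single peripheral subgroup $P$. If $\link(v)\cap\Xi$ is vast, then each element of $G_v$ centralises an infinite subgroup of $P$, so it belongs to $P$ by (P1). Thus $\gen{\cp(\Xi)}\subset P$, which is the statement for $n+1$.
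\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.]
Assertion (i) follows from Proposition \ref{prop:linear} and Lemma \ref{lem:J}.

For (ii), suppose first that $\Gamma\notin\J(\Gamma)$. Then $\J(\Gamma)\neq\{\Gamma\}$. The subgroups in (i) are all proper, so $\GG$ is relatively hyperbolic.

Suppose now that $\Gamma\in\J(\Gamma)$. By the hypotheses on $\Gamma$ and the last assertion of Lemma \ref{lem:J}, we have $\Gamma\in\J^\infty$. The members of $\J^\infty$ are vast, so (J2) forces $\J^\infty=\{\Gamma\}$, and hence $\J(\Gamma)=\{\Gamma\}$. By Lemma \ref{lem:minimal}, whenever $\GG$ is hyperbolic relative to a finite collection of subgroups, one of them is $\GG$ itself. So $\GG$ is not relatively hyperbolic.
\end{proof}

\addcontentsline{toc}{section}{References}

\begin{thebibliography}{BHS17}

\bibitem[BB17]{BB17}
O.~Bogopolski and K.-U. Bux.
\newblock From local to global conjugacy of subgroups of relatively hyperbolic groups.
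\newblock {\em Internat. J. Algebra Comput.}, 27, 2017. Numbering as in arXiv:1605.01795.

\bibitem[BHS17]{BHS17}
J.~Behrstock, M.~Hagen, and A.~Sisto.
\newblock Thickness, relative hyperbolicity, and randomness in {C}oxeter groups (with an appendix written jointly with P.-E. Caprace).
\newblock {\em Algebr. Geom. Topol.}, 17:705--740, 2017.

\bibitem[BR22]{BR22}
D.~Berlyne and J.~Russell.
\newblock Hierarchical hyperbolicity of graph products.
\newblock {\em Groups Geom. Dyn.}, 16, 2022. arXiv:2006.03085.

\bibitem[Cap09]{Cap09}
P.-E. Caprace.
\newblock Buildings with isolated subspaces and relatively hyperbolic {C}oxeter groups.
\newblock {\em Innov. Incidence Geom.}, 10:15--31, 2009. Erratum appended to arXiv:math/0703799.

\bibitem[Coh95]{Coh95}
D.~E. Cohen.
\newblock Isoperimetric functions for graph products.
\newblock {\em J. Pure Appl. Algebra}, 101, 1995. arXiv:math/9310208.

\bibitem[FP10]{FP10}
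J.~Fox and J.~Pach.
\newblock A separator theorem for string graphs and its applications.
\newblock {\em Combin. Probab. Comput.}, 19:371--390, 2010.

\bibitem[Gen16]{Gen16}
A.~Genevois.
\newblock Coning-off {CAT}(0) cube complexes.
\newblock {\em arXiv:1603.06513}, 2016.

\bibitem[Gen17]{Gen17}
A.~Genevois.
\newblock Cubical-like geometry of quasi-median graphs and applications to geometric group theory.
\newblock PhD thesis, {\em arXiv:1712.01618}, 2017.

\bibitem[Gre90]{Gre90}
E.~R. Green.
\newblock Graph products of groups.
\newblock PhD thesis, University of Leeds, 1990.

\bibitem[HR12]{HR12}
D.~F. Holt and S.~Rees.
\newblock Generalising some results about right-angled {A}rtin groups to graph products of groups.
\newblock {\em J. Algebra}, 371:94--104, 2012.

\bibitem[HW99]{HW99}
T.~Hsu and D.~Wise.
\newblock On linear and residual properties of graph products.
\newblock {\em Michigan Math. J.}, 46:251--259, 1999.

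\bibitem[Mei96]{Mei96}
J.~Meier.
\newblock When is the graph product of hyperbolic groups hyperbolic?
\newblock {\em Geom. Dedicata}, 61:29--41, 1996.

\bibitem[Osi06]{Osi06}
D.~Osin.
\newblock Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems.
\newblock {\em Mem. Amer. Math. Soc.}, 179(843), 2006.

\bibitem[Pap95]{Pap95}
P.~Papasoglu.
\newblock Strongly geodesically automatic groups are hyperbolic.
\newblock {\em Invent. Math.}, 121:323--334, 1995.

\bibitem[Rus22]{Rus22}
J.~Russell.
\newblock From hierarchical to relative hyperbolicity.
\newblock {\em Int. Math. Res. Not.}, 2022. arXiv:1905.12489.

\bibitem[Tuk94]{Tuk94}
P.~Tukia.
\newblock Convergence groups and {G}romov's metric hyperbolic spaces.
\newblock {\em New Zealand J. Math.}, 23:157--187, 1994.

\end{thebibliography}

\end{document}
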